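# A short proof of the Kahn–Marković quasi-Fuchsian criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahn and Marković proved that a surface group representation is $(1+O(\epsilon))$-quasiconformally conjugate to a Fuchsian one if its complex half-lengths are within $\epsilon$ of $R/2$ and its twist-bends are within $\epsilon/R$ of $1$. We prove this by following one boundary point through a scalar Möbius recursion, whose relative error is controlled by a single algebraic identity. The same argument gives Šarić's criterion for bending cocycles.

## 1. Introduction

Let $X=\mathbb H^2/\Gamma$ be a closed oriented hyperbolic surface with a geodesic pants decomposition. Each cuff $C$ has a half-length $h_C$ and a twist, defined modulo $h_C$. We fix a real representative $s_C$ of the twist. Nearby complex values $(h'_C,s'_C)$ of these coordinates determine a representation $\rho:\Gamma\to\mathrm{PSL}_2(\mathbb C)$ [Ko, Ta]. The construction is recalled in §2.

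**Theorem 1.** *There are absolute constants $\epsilon_0,R_0>0$ with the following property. Let $R\ge R_0$ and $0<\epsilon<\epsilon_0$, and suppose that $|h_C-R/2|\le1$ for all $C$. Assume one of the following.*

**(A)** *For all $C$,*
$$|s_C-1|\le \tfrac12,\qquad |h'_C-h_C|\le\epsilon,\qquad |s'_C-s_C|\le\epsilon/R .$$

**(B)** *For some integer $N$, every geodesic arc of length $1$ in $\mathbb H^2$ meets at most $N$ lifts of cuffs, and for all $C$,*
$$|s_C|\le R,\qquad |h'_C-h_C|\le\epsilon/N,\qquad |s'_C-s_C|\le\epsilon/N .$$

*Then there is an $\frac{\epsilon_0+\epsilon}{\epsilon_0-\epsilon}$-quasiconformal homeomorphism $f$ of $\hat{\mathbb C}$ with $\rho(g)=f\circ g\circ f^{-1}$ for all $g\in\Gamma$. In particular, $\rho$ is injective and quasi-Fuchsian.*

Case (A) with $h_C=R/2$ and $s_C=1$ gives the criterion used in the proof of the surface subgroup theorem.

**Corollary 2** ([KM, §2]; [Ša, Theorem 1.1]). *Let $R\ge R_0$ and $0<\epsilon\le\epsilon_0/2$. Suppose that a representation $\rho$ of a closed surface group has reduced complex Fenchel–Nielsen coordinates satisfying*
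$$|hl(C)-R/2|<\epsilon,\qquad |s(C)-1|<\epsilon/R$$
*for every cuff. Then a $(1+4\epsilon/\epsilon_0)$-quasiconformal map conjugates $\rho$ to a Fuchsian representation with $hl\equiv R/2$ and $s\equiv1$.*

Case (B) gives Šarić's theorem on bending cocycles [Ša, Theorem 1.3], as we show in §5.

### Previous proofs

- Kahn and Marković [KM] differentiate the complex distance between two cuff axes along a holomorphic family. They bound the derivative by three-dimensional trigonometry, a count of the cuffs crossed by a short arc, and an induction.
- Šarić [Ša] assumes the stronger bound $|hl(C)-R/2|<\epsilon/R$. He converts the coordinates into a bending cocycle on a spiralling lamination and proves, by a case analysis, that certain cones in $\mathbb H^3$ stay nested.
- Hamenstädt [Ha] proves incompressibility by differential geometry. Her argument works in rank one generally. It uses a stronger gluing condition and does not state a quasiconformal bound.
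- Kahn and Wright [KW, Appendix] gave what is, to my knowledge, the simplest earlier proof. They estimate matrix products along sequences of geodesics, obtain a map of small distortion from the Fuchsian model, and pass from it to a quasiconformal map. They also allow components other than pants.

Kahn, Labourie and Mozes [KLM] prove a higher-rank analogue.

### What is new

The contribution is the proof, which occupies §§2–4. Its estimates concern a single sequence of complex numbers. It needs no estimates in $\mathbb H^3$, no pleated surfaces, no local-to-global theorem and no compactness argument. It keeps the original tolerance $\epsilon$ on half-lengths, gives the linear bound on the dilatation, and does not assume that the pants groups are discrete or faithful.

The idea is as follows. The position of one cuff endpoint, seen from another cuff, is computed by iterating maps
$$x\longmapsto \frac{e^tx+\delta}{1+\delta e^tx}.$$
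Such a map contracts relative errors by a factor $1-m$. The error made by perturbing $\delta$ is proportional to the same number $m$, so these errors sum telescopically. The errors made by perturbing $t$ are absorbed because a definite amount of contraction occurs every $O(R)$ steps.

That a twist near $1$ forces definite progress in $O(R)$ steps is Kahn and Marković's idea. Contraction by positive matrices goes back to Birkhoff [Bi]. See [Ru] for complex perturbations, and [LY] for a recent use in proving faithfulness of surface group representations with large twists. Deducing the dilatation bound from a holomorphic family follows [KM] and [Ša].

Apart from Fenchel–Nielsen coordinates and the cosine rule for right-angled hexagons, Theorem 1 uses only the following standard result, which is also used in [Ša].

**Extension of holomorphic motions** ([MSS], [BR], [Sł], [EKK, Theorem 1]). *Let $\Lambda\subset\hat{\mathbb C}$ be an infinite set invariant under a Möbius group $\Gamma$. For $|\tau|<1$, let $f_\tau:\Lambda\to\hat{\mathbb C}$ be injective, with $f_0=\mathrm{id}$ and each $f_\tau(\xi)$ holomorphic in $\tau$. Suppose that $f_\tau\circ g=\rho_\tau(g)\circ f_\tau$ for all $g\in\Gamma$, where $\rho_\tau(g)$ is Möbius. Then $f_\tau$ extends to a $\frac{1+|\tau|}{1-|\tau|}$-quasiconformal homeomorphism of $\hat{\mathbb C}$ satisfying the same equation.*

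Throughout, $R_0$ is large, $\epsilon_0$ is small, and all constants in $O(\cdot)$ are absolute.

## 2. Fenchel–Nielsen coordinates as changes of chart

Identify $\mathbb H^2$ with the upper half-plane. A *line* is a lift of a cuff, and a *piece* is a lift of a pair of pants. A *seam* is a lift of one of the three common perpendiculars that cut a pair of pants into two right-angled hexagons. A *foot* is a unit vector at an end of a seam, pointing along the seam.

For a foot $F$ on a line $\ell$, let $z_F\in\mathrm{PSL}_2(\mathbb R)$ send $\ell$ to the imaginary axis and the endpoint of the ray in direction $F$ to $1$. Put
$$B_\delta(y)=\frac{y+\delta}{1+\delta y}.$$
This is translation along the geodesic $(-1,1)$ through the distance $2\operatorname{artanh}\delta$. The charts $z_F$ are related as follows, where $k=k(F,G)$ is an integer.

If $F,G$ lie on the same side of a lift of $C$, then
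$$z_G=e^tz_F,\qquad t=kh_C. \tag{1a}$$
If $F,G$ lie on opposite sides of a lift of $C$, then
$$-1/z_G=e^tz_F,\qquad t=s_C+kh_C. \tag{1b}$$
If $F,G$ are the two feet of a seam of length $d$, then
$$z_F=B_\delta(-1/z_G),\qquad \delta=\tanh(d/2). \tag{1c}$$
Relation (1b), which is symmetric in $F$ and $G$, is the definition of the twist. The opposite sign convention amounts to reversing the orientation of $X$.

Suppose a seam joins cuffs of half-lengths $h_1,h_2$, and the third cuff of its pair of pants has half-length $h_0$. The cosine rule gives
$$\delta^2=\frac{\cosh h_0+\cosh(h_1-h_2)}{\cosh h_0+\cosh(h_1+h_2)}. \tag{2}$$
On the complex polydisc $|h_j-R/2|<2$, the right side is $e^{h_0-h_1-h_2}(1+O(e^{-R/2}))$. So $\log\delta$ extends holomorphically to this polydisc, and there
$$|\log\delta+R/4|\le4. \tag{3}$$

**Complex parameters.** Let $(h',s')$ be complex parameters with $|h'_C-R/2|<2$. Define $t'$ and $\delta'$ by the formulas above, keeping the integers $k$.

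Join two feet by an edge whenever one of the relations (1) applies. This gives a connected graph. Around any cycle, the composite of the primed transition maps is holomorphic in $(h',s')$. It is the identity for real parameters, since these describe hyperbolic surfaces. Hence it is always the identity.

There is therefore a system of Möbius maps $z'_F$ satisfying the primed relations (1), unique up to precomposition with one Möbius map. Normalize it by $z'_F=z_F$ at one fixed foot. Then it depends holomorphically on $(h',s')$. By uniqueness, the equation
$$z'_{gF}=z'_F\circ\rho(g)^{-1}\qquad(g\in\Gamma)$$
defines a homomorphism $\rho$. This is the representation with coordinates $(h',s')$.

**Agreement with [KM].** Suppose a representation is given with reduced coordinates $(h',s')$ as in Corollary 2. Its cuff axes and their common perpendiculars define charts $z'_F$ just as above. Relations (1a) and (1b) are the definitions of $hl$ and $s$ in [KM, §2.1]. Relation (1c) holds with $d$ the complex length of the perpendicular. The cosine rule for skew hexagons gives (2), and $\operatorname{Re}d>0$ selects our branch of $\delta$.

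On one lift of each cuff, choose opposite feet whose offset $t'$ is the representative of $s(C)$ near $1$. Let $X$ be the marked hyperbolic surface with $h\equiv R/2$ in which these same pairs have offset $1$. By uniqueness of charts, the given representation is conjugate to the $\rho$ just constructed. So Theorem 1(A) implies Corollary 2.

**Size of the perturbation.** Until the end of §4, assume (A) or (B) with $\epsilon\le\epsilon_0$. In case (A), put $N=\lceil2R\rceil$. By (3) and Cauchy's estimate,
$$\delta'/\delta=1+O\big(\max_C|h'_C-h_C|\big)=1+O(\epsilon). \tag{4}$$
In (1a) and (1b) we have $|k|\le3+3|t|/R$. Hence
$$|t'-t|\le(4+3|t|/R)\,\epsilon, \tag{5}$$
and in case (B) this holds with $\epsilon/N$ in place of $\epsilon$.

Let $\Lambda$ be the set of endpoints of lines. Each $\xi\in\Lambda$ is an endpoint of exactly one line. Take a foot $F$ on that line and define $\xi'$ by
$$z'_F(\xi')=z_F(\xi)\in\{0,\infty\}.$$
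By (1a) and (1b), $\xi'$ does not depend on $F$. Moreover $(g\xi)'=\rho(g)\xi'$. The main task is to show that $\xi\mapsto\xi'$ is injective.

## 3. The real recursion

Fix a line $\ell_0$ and an endpoint $\xi$ of it.

**Lemma 3.** *For every line $\ell\ne\ell_0$ there are lines $\ell_1,\dots,\ell_n=\ell$ and seams $\sigma_i$ joining $\ell_{i-1}$ to $\ell_i$ with the following property. Let $G_i$ be the foot of $\sigma_i$ on $\ell_{i-1}$. For each $i\ge2$, either $\sigma_{i-1}$ and $\sigma_i$ lie on opposite sides of $\ell_{i-1}$, or*
$$\big|\log|z_{G_i}(\xi)|\big|\ge R/2-1 .$$

*Proof.* We build the chain backwards, always leaving the current line $\ell$ on the side that contains $\ell_0$. Let $P$ be the piece adjacent to $\ell$ on that side. Let $\ell^*$ be the boundary line of $P$ that equals $\ell_0$ or separates $\ell$ from $\ell_0$.

If a seam joins $\ell$ to $\ell^*$, follow it. The next seam, if there is one, leaves $\ell^*$ on the other side, so the first alternative holds.

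Otherwise, consider the tree dual to the hexagons of $P$. The hexagons along $\ell$ and those along $\ell^*$ form disjoint paths $L(\ell)$ and $L(\ell^*)$ in this tree. Let $H\in L(\ell)$ be nearest to $L(\ell^*)$. The seam $\omega$ of $H$ opposite to $\ell$ separates $H$ from $\ell^*$ in $P$. Follow either of the other two seams of $H$, say $\sigma$, from $\ell$ to a line $\hat\ell$.

The complete geodesic containing $\omega$ meets $P$ only in $\omega$. It therefore misses $\ell^*$ and separates $\sigma$ from $\xi$. In the chart at the foot of $\sigma$ on $\hat\ell$, the seam $\sigma$ lies on $|z|=1$, while $\omega$ lies on $|z|=e^{\pm h}$ with $h\ge R/2-1$. So the second alternative holds.

A move of the second kind keeps $P$ and $\ell^*$ fixed. It decreases the distance from $L(\ell)$ to $L(\ell^*)$, because $L(\hat\ell)$ contains the hexagon across $\omega$. A move of the first kind reaches $\ell_0$ or decreases the number of lines separating us from $\ell_0$. So the process ends. ∎

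Fix such a chain. Let $F_i$ be the foot of $\sigma_i$ on $\ell_i$, and put
$$x_i=z_{F_i}(\xi),\qquad y_i=-1/z_{G_i}(\xi).$$
Then $y_1\in\{0,\infty\}$, and (1) gives
$$x_i=B_{\delta_i}(y_i),\qquad
y_i=\begin{cases}e^{t_i}x_{i-1}&\text{if }\sigma_{i-1},\sigma_i\text{ are on opposite sides of }\ell_{i-1},\\ -1/(e^{t_i}x_{i-1})&\text{if they are on the same side.}\end{cases} \tag{6}$$

Call the index $i$ *far* if $\big|\log|y_i|\big|\ge R/2-1$, and *near* otherwise. The index $1$ is far. By Lemma 3, a near index always falls under the first case of (6).

For complex $y$, and any $\delta$ satisfying (3), the formula for $B_\delta$ gives
$$B_\delta(y)=\begin{cases}\delta\,(1+O(e^{-R/12}))&\text{if }|y|\le e^{-R/3},\\ \delta^{-1}(1+O(e^{-R/12}))&\text{if }|y|\ge e^{R/3}.\end{cases} \tag{7}$$
It follows by induction that
$$x_i>0\quad\text{and}\quad|\log x_i|\le R/4+5\qquad\text{for all }i. \tag{8}$$
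Indeed, at a far index this follows from (3) and (7). At a near index $y_i>0$, and $B_{\delta_i}$ maps $(0,\infty)$ onto $(\delta_i,1/\delta_i)$.

At a near index, (6) and (8) give $|t_i|\le R$. So (5) yields
$$|t_i'-t_i|\le7\epsilon\ \text{ in case (A)},\qquad |t_i'-t_i|\le7\epsilon/N\ \text{ in case (B)}. \tag{9}$$
For a near index, define
$$p_i=\frac{\delta_i}{y_i+\delta_i},\qquad q_i=\frac{\delta_iy_i}{1+\delta_iy_i},\qquad m_i=p_i+q_i .$$
The derivative of $\log B_{\delta_i}(y)$ with respect to $\log y$ at $y_i$ equals $1-m_i$. In particular $0<m_i<1$.

The next lemma is the only place where cases (A) and (B) need separate arguments. Put $\mu=e^{-13}$.

**Lemma 4.**

1. *At every near index, $|t_i'-t_i|=O(\epsilon)\,(m_i+1/N)$.*
2. *Over any $N$ consecutive indices that are all near, $\sum m_i\ge\mu$.*

*Proof in case (A).* Write $t_i=s_C+kh_C$. Suppose first that $k\ne0$. Then $|t_i|\ge R/2-3$, so $|\log y_i|\ge R/4-8$ by (8). By (3), one of $\delta_iy_i$ and $\delta_i/y_i$ is at least $e^{-12}$. Hence $m_i\ge\mu$, and part 1 follows from (9). If instead $k=0$, then $|t'_i-t_i|\le\epsilon/R\le3\epsilon/N$.

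For part 2, suppose that $m_i<\mu$ at $N$ consecutive near indices. Then $k=0$ at each of them, so $t_i\ge1/2$ and
$$x_i\ge(1-q_i)y_i\ge(1-\mu)e^{1/2}x_{i-1}\ge e^{1/3}x_{i-1}.$$
Thus $\log x_i$ increases in total by at least $2R/3>R/2+10$, contradicting (8).

*Proof in case (B).* Part 1 is (9). For part 2, let the indices be $j+1,\dots,j+N$. The map $M=z_{F_{j+N}}\circ z_{F_j}^{-1}$ is the composite of the maps $x\mapsto B_{\delta_i}(e^{t_i}x)$. So
$$M(x)=\frac{ax+b}{cx+d},\qquad a,b,c,d>0,\quad ad-bc=1.$$
The distance $D$ between $\ell_{j+N}$ and $\ell_j$ is the distance between the geodesics $(0,\infty)$ and $(b/d,a/c)$. Hence $\cosh D=ad+bc$.

Each intermediate line separates its two neighbours in the chain. The common perpendicular of $\ell_j$ and $\ell_{j+N}$ therefore meets $N+1$ lines, so $D>1$. By the chain rule,
$$1-\sum m_i\le\prod(1-m_i)=\frac{x_j}{(ax_j+b)(cx_j+d)}\le\frac1{ad+bc}<\frac1{\cosh1}<\frac23 .$$
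Thus $\sum m_i>1/3$. ∎

## 4. The complex recursion

Put $x_i'=z'_{F_i}(\xi')$ and $y'_i=-1/z'_{G_i}(\xi')$. These satisfy (6) with $t'_i,\delta'_i$ in place of $t_i,\delta_i$, and $y_1'=y_1$. Let
$$E_i=|x_i'/x_i-1| .$$

**Proposition 5.** *If $\epsilon_0$ is small enough and $R_0$ is large enough, then $E_i\le1/10$ for all $i$.*

*Proof.* We first estimate one step, assuming that $i=1$ or $E_{i-1}\le1/10$.

*Far indices.* We claim that
$$E_i=O(\epsilon+e^{-R/12}). \tag{10}$$
For $i=1$ this is (4). For $i\ge2$, put $Y=\log|y_i|$. Then $|Y|\ge R/2-1$, and $|t_i|\le2|Y|$ by (6) and (8). By (5) and (6),
$$\big|\log|y_i'|-Y\big|\le(4+6|Y|/R)\,\epsilon+1\le|Y|/4 .$$
So $y_i$ and $y_i'$ fall under the same case of (7), and (10) follows from (4).

*Near indices.* Put $u=y_i'/y_i$ and $v=\delta'_i/\delta_i$, and drop the index from $p,q,m$. We have $u=e^{t_i'-t_i}x'_{i-1}/x_{i-1}$. For small $\epsilon_0$, (4) and (9) therefore give
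$$|u-1|\le E_{i-1}+2|t_i'-t_i|,\qquad|v-1|=O(\epsilon),\qquad|u|\le2,\qquad|uv-1|\le\tfrac12 .$$
Dividing $B_{\delta_i'}(y'_i)$ by $B_{\delta_i}(y_i)$ gives the key identity
$$\frac{x_i'}{x_i}-1=\frac{(1-p)u+pv}{1-q+quv}-1=\frac{(1-m)(u-1)+(p-qu)(v-1)}{1+q(uv-1)} .$$
The denominator has modulus at least $1-m/2$. Also $|p-qu|\le2m$ and $1-m\le(1-m/2)^2$. Hence
$$E_i\le(1-m/2)\,|u-1|+4m\,|v-1|.$$
With part 1 of Lemma 4, this becomes
$$E_i\le(1-m_i/2)\,E_{i-1}+O(\epsilon)\,(m_i+1/N). \tag{11}$$

*Induction.* Suppose that $E_l\le1/10$ for all $l<i$. Then (10) or (11) holds at every index up to $i$. Let $j\le i$ be the last far index, and put
$$W_l=\prod_{r=l+1}^i(1-m_r/2)\qquad(j\le l\le i).$$
Iterating (11) gives
$$E_i\le E_j+O(\epsilon)\sum_{l=j+1}^i\Big(m_l+\frac1N\Big)W_l .$$
Since $m_lW_l=2(W_l-W_{l-1})$, we have $\sum m_lW_l\le2$. By part 2 of Lemma 4, $W_l\le e^{-\frac\mu2\lfloor(i-l)/N\rfloor}$, so
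$$\frac1N\sum W_l\le\frac1{1-e^{-\mu/2}} .$$
Together with (10) for $E_j$, this shows that $E_i=O(\epsilon+e^{-R/12})$. The constant is absolute, and in particular independent of $i$. So $E_i\le1/10$ for suitable $\epsilon_0$ and $R_0$. ∎

**Proof of Theorem 1.** Let $\xi\neq\zeta$ be points of $\Lambda$. If they are the two ends of one line, then $\xi'\ne\zeta'$ by definition. Otherwise, take the chain of Lemma 3 from the line of $\xi$ to the line of $\zeta$. Then $z'_{F_n}(\zeta')\in\{0,\infty\}$, whereas $z'_{F_n}(\xi')=x_n'\notin\{0,\infty\}$ by (8) and Proposition 5. So $\xi\mapsto\xi'$ is injective.

For $|\tau|<1$, the parameters
$$(h,s)+\tau\,\frac{\epsilon_0}{\epsilon}\,(h'-h,\ s'-s)$$
satisfy (A) or (B) with $\epsilon_0$ in place of $\epsilon$. The corresponding maps $f_\tau:\xi\mapsto\xi'$ are thus injective. By §2 they are equivariant and holomorphic in $\tau$, and $f_0=\mathrm{id}$. Extend this holomorphic motion and take $\tau=\epsilon/\epsilon_0$. ∎

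## 5. Bending cocycles

This section translates case (B) into the language of [Ša]. It is not needed for Corollary 2.

In each pair of pants, choose a direction of spiralling at each boundary component. Each boundary line of a piece then has a preferred endpoint. For a hexagon $H$, let $T(H)$ be the ideal triangle spanned by the preferred endpoints of its three lines. These are the complementary triangles of the lift of a finite maximal lamination.

Let $\beta$ be an $\mathbb R/2\pi\mathbb Z$-valued transverse cocycle for this lamination. Bonahon [Bo] constructs a representation $\rho_\beta$ and a continuous $\rho_\beta$-equivariant bending map $\Phi:\mathbb H^2\to\mathbb H^3$. On each triangle $T$, the map $\Phi$ is a Möbius map $\varphi_T$, and
$$\varphi_T^{-1}\varphi_U=\Big(\prod_V\big[\mathrm{Rot}_{V^-}^{\beta(T,V)}\,\mathrm{Rot}_{V^+}^{-\beta(T,V)}\big]\Big)\,\mathrm{Rot}_{U^-}^{\beta(T,U)} . \tag{12}$$
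Here $V$ runs in order over the triangles separating $T$ from $U$. The rotation axes $V^-$ and $V^+$ are the sides of $V$ facing $T$ and $U$ respectively, oriented to the left as seen from $T$.

**Corollary 6.** *There is an absolute constant $\theta_0>0$ with the following property. Suppose that $R\ge R_0$, that $|h_C-R/2|\le1$ for all $C$, and that every geodesic arc of length $1$ meets at most $N$ lines. Let $\theta\le\theta_0$, and assume:*

1. *$|\beta(T,U)|\le\theta/N$ whenever $T$ and $U$ share a side;*
2. *along each line there are hexagons $H,\tilde H$ on opposite sides, overlapping along the line, with $|\beta(T(H),T(\tilde H))|\le\theta/N$.*

*Then $\rho_\beta$ is quasi-Fuchsian. The map $\Phi$ extends to an injective map of $\partial\mathbb H^2$, which is the restriction of an equivariant $(1+O(\theta))$-quasiconformal homeomorphism of $\hat{\mathbb C}$.*

Šarić states condition 2 using the triangle whose three sides all meet $H$. If that triangle is $T(H_1)$, then $H$ lies on two of the three paths $L(\ell)$ through $H_1$. So $T(H_1)$ equals $T(H)$ or shares a side with it. Thus [Ša, Theorem 1.3] follows by taking $N=\lfloor C_0R\rfloor$ and $\theta=3C_0^2\epsilon$.

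*Proof.* Put $\eta=\theta/N$, and choose the twists so that $|s_C|\le h_C$. We show that $\rho_\beta$ has coordinates $(h,s)+O(\eta)$.

*Half-lengths.* The three half-lengths of a pair of pants and its three shears $\kappa_j$ determine each other by the linear relations $2h_j=\pm(\kappa_{j+1}+\kappa_{j+2})$. The signs depend only on the spiralling. Bending changes each shear by an imaginary number of modulus at most $\eta$. Define $h'_j$ from the new shears by the same relations. Then $|h'_j-h_j|\le\eta$.

As in §2, construct charts $z'_F$ for the feet of one piece, satisfying (1a) and (1c) with these half-lengths. They assign a position $\xi'$ to each vertex $\xi$ of a triangle of the piece. By (1c), the three vertices of a triangle receive distinct positions.

The cross-ratio of the four vertices of two adjacent triangles is meromorphic in the half-lengths. For real half-lengths it has the value prescribed by the shears, so this remains true for complex ones. These cross-ratios determine the vertices up to a Möbius map. We can therefore normalize the charts so that the points $\xi'$ are the bent vertices.

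Doing this in every piece gives $\rho_\beta$-equivariant charts. By (1a), the image of a cuff element has multiplier $e^{2h'}$. The values of $h'$ on the two sides of a cuff are both within $\eta$ of $h$, so they agree.

*Twists.* Fix a line $\ell$ and hexagons $H,\tilde H$ as in condition 2. The triangles between $T(H)$ and $T(\tilde H)$ form two fans, one on each side of $\ell$. The triangles of each fan share a vertex at an end of $\ell$.

Normalize $\Phi$ so that $\varphi_{T(H)}$ is the inverse of the product of the brackets in (12) over the first fan. The rotation axes in this fan converge to $\ell$, so by continuity $\Phi$ fixes $\ell$ pointwise. The image of the cuff element then has the same oriented axis $\ell$. Hence $z'_F/z_F$ is a constant for every foot $F$ on $\ell$.

Work on either side of $\ell$, in a coordinate where $\ell=(0,\infty)$ and the vertex of the fan is $\infty$. Let $T$ be whichever of $T(H),T(\tilde H)$ lies on that side. Each bracket from this fan is a product of opposite rotations about vertical lines, so it is a Euclidean translation. By (12), $T$ and its outer neighbour in the fan are therefore moved by Euclidean isometries with rotation angles at most $2\eta$.

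Let $a$ be the finite vertex of $T$ nearest to $0$. The bases of the two triangles make up the segment from $a$ to $e^{2h}a$. After bending, the ends of this segment are $a'$ and $e^{2h'}a'$. So
$$(e^{2h'}-1)\,a'=(e^{2h}-1)\,a\,(1+O(\eta)),$$
and hence $a'/a=1+O(\eta)$.

The point $a$ is an end of a line joined to $\ell$ by a seam of the hexagon corresponding to $T$. Let $F$ be the foot of this seam on $\ell$. By (1c), $z_F(a)=\delta^{\pm1}$ and $z'_F(a')=(\delta')^{\pm1}$, with the same sign. Now (4) gives $z'_F/z_F=1+O(\eta)$.

This holds for a foot of $H$ and for a foot of $\tilde H$. For that pair, (1b) therefore holds with $t'=t+O(\eta)$. Since the hexagons overlap, $t=s_C+kh_C$ with $|k|\le3$. Put $s'_C=t'-kh'_C$, so that $s'_C=s_C+O(\eta)$. Relation (1b) for all other pairs follows from (1a) and equivariance.

Thus $\rho_\beta$ has coordinates $(h,s)+O(\theta/N)$, and Theorem 1(B) provides a $(1+O(\theta))$-quasiconformal conjugacy $f$. Finally, $\Phi$ is continuous and equivariant for a quasi-Fuchsian representation of the cocompact group $\Gamma$. It is therefore a quasi-isometric embedding, and its boundary map is $f|_{\partial\mathbb H^2}$. ∎
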